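# Exact computation of the second Chern number at a cost independent of the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Chern number characterizes the 4D quantum Hall effect. The algorithms in use evaluate it on a mesh or in a finite volume, whose size must grow as the energy gap closes. In this work we remove this dependence. For a tight-binding Hamiltonian with $N$ bands and hopping range $R$ in even dimension $d$, we give a deterministic algorithm that returns the exact Chern number in $(dNR)^{O(d)}$ arithmetic operations, whatever the gap and the band degeneracies. Under the exponential time hypothesis, the linear growth of the exponent with $d$ is optimal. We also show that, in fixed dimension, every such insulator can be deformed in polynomial time into one with a gap of order one and polynomial range, keeping its number of bands and its symmetry class. The strong invariants of the whole periodic table can therefore be computed in polynomial time.

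## I. Introduction

Topological insulators in four dimensions have a quantized non-linear response, governed by the second Chern number $C_2$ [1,2]. This response has been probed with cold atoms and with light [3]. Outside a few solvable models, $C_2$ has to be computed by an algorithm.

Mochol-Grzelak, Dauphin, Celi and Lewenstein [4] extended the method of Fukui, Hatsugai and Suzuki [5] to this problem. Their approximant is gauge invariant and handles degenerate bands. It is not an integer, and its error is observed to fall quadratically with the grid spacing once the grid resolves the Berry curvature. Integer-valued constructions exist for sufficiently smooth lattice gauge fields [6], and interpolation reduces the number of samples of the Hamiltonian [7]. Recently, Liu *et al.* [8] gained much speed near transitions with an adaptive mesh, while noting that narrow peaks can be missed. Heinsdorf and Shiozaki [9] obtained a manifestly quantized output from matrix product states, whose correctness still depends on the grid and the bond dimension. The spectral localizer [10,11] is guaranteed to give the right answer, but in a volume that grows as a power of the inverse gap $1/\Delta$.

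The gap can be exponentially small in the number of digits of the hopping amplitudes. None of these methods is thus known to run in polynomial time, and we know of no earlier algorithm for $C_2$ that does.

In this work we construct one. We place the lattice in the space of matrices instead of the Brillouin zone. A rational unitary matrix built from the Hamiltonian crosses a bounded number of lattice walls, however fast it varies, and these crossings determine $C_2$ exactly. A second construction keeps a hypercubic grid in the Brillouin zone but bends it, and applies to all ten symmetry classes.

Several ingredients are classical. Writing $C_2$ as a winding number is familiar from Green's function formulas [2,12]. Pushing a cycle onto a cubical lattice is the idea of Federer and Fleming [13]. The algebraic subroutines come from Refs. [14–16]. The bent grid is related to Yomdin–Gromov parametrizations [17], which use many separate charts where we need a single map of the torus, and to nested adaptive integration [18].

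The paper is organized as follows:

1. Section II defines the invariants and states the tools we use.
2. Section III derives the algorithm (Theorem 1) and the amplification of the gap (Theorem 2).
3. Section IV applies the algorithm to standard models and proves that its exponent is optimal (Theorem 3).

## II. Topological invariants

### A. Chern numbers

We consider $N\times N$ Bloch Hamiltonians of range $R\ge1$ on the torus $\mathbb T^d$,

$$H(k)=\sum_{x\in\mathbb Z^d,\ |x|_\infty\le R}T_x\,e^{ik\cdot x},\qquad T_{-x}=T_x^\dagger .$$

The Fermi energy is zero, and $H$ is *gapped* if every $H(k)$ is invertible. The gap is $\Delta=\min_k\|H(k)^{-1}\|^{-1}$. Let $P(k)$ project on the negative energies, and let $\hat H=1-2P$ be the flattened Hamiltonian. For $d=2n\ge2$, the $n$-th Chern number is the integer [19]

$$C_n=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\int_{\mathbb T^d}\operatorname{Tr}\big[P\,(\mathrm dP)^{2n}\big]. \tag{1}$$

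For $n=2$ this is $\frac1{32\pi^2}\int\epsilon_{lmno}\operatorname{Tr}[F_{lm}F_{no}]\,\mathrm d^4k$, with $F$ the Hermitian non-Abelian Berry curvature.

### B. Cost and algebraic tools

An *operation* is an arithmetic operation or a comparison of real numbers. The input consists of the entries of the $T_x$. We regard a real trigonometric polynomial as a polynomial in the cosines and sines of the angles, subject to $\cos^2+\sin^2=1$. Signs take the values $-,0,+$. We use four published results.

**(A) Counting** [14, Ch. 13; 15]. Given $s$ real polynomials of degree at most $D$ in $\ell$ variables, $(\ell sD)^{O(\ell)}$ operations suffice to list the sign vectors that occur, with the Euler characteristic of the set realizing each. For a finite set, this is its number of points. For integer coefficients of $\tau$ bits, the computation involves integers of $\tau(\ell sD)^{O(\ell)}$ bits.

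**(B) Components** [20]. A subset of $\mathbb R^\ell$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{\ell-1}$ connected components.

**(C) Cylindrical decomposition** [14, Chs. 5 and 11]. Fix $\ell$. From a finite family $\mathcal Q\subset\mathbb R[x_1,\dots,x_\ell,t]$ one computes, at polynomial cost, a family $\operatorname{Elim}\mathcal Q\subset\mathbb R[x_1,\dots,x_\ell]$ of polynomial size and degree with the following property. Let $Z$ be a connected set on which $\operatorname{Elim}\mathcal Q$ has constant signs. Then the real roots in $t$ of the members of $\mathcal Q$ not identically zero over $Z$ form finitely many disjoint continuous graphs over $Z$, and $\mathcal Q$ has constant signs on each graph. Moreover, a point whose coordinates are defined successively as real roots can be represented exactly, and signs evaluated there, at polynomial cost.

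**(D) Virtual roots** [16]. A monic real polynomial $Q$ of degree $J$ has virtual roots $\rho_1\le\dots\le\rho_J$. Recursively, $\rho_l(Q)$ minimizes $|Q|$ on $[\rho_{l-1}(Q'),\rho_l(Q')]$, the outermost endpoints being $\mp\infty$. They depend continuously on the coefficients and include all real roots of $Q$. Each is a root of $Q$ or of one of its nonconstant derivatives.

## III. Outline of the algorithm

Until Sec. III D we take $d=2n$ and write $q=d+1$.

### A. A rational substitute for the projector

The projector can be an algebraic function of very high degree, so we avoid it. With an extra angle $\theta$ and $\zeta=e^{i\theta}$, define

$$g(\theta,k)=A_+A_-^{-1},\qquad A_\pm=(\zeta+1)H(k)\pm(\zeta-1). \tag{2}$$

On an eigenvector of energy $\lambda\ne0$, $A_\pm$ acts as $2e^{i\theta/2}(\lambda\cos\frac\theta2\pm i\sin\frac\theta2)$. These two numbers are nonzero and have the same modulus. Hence $g$ is a smooth map from $\mathbb T^q$ to $U(N)$. We orient $\mathbb T^q$ by $(\theta,k_1,\dots,k_d)$. Let $\Omega=\operatorname{Tr}(X^{-1}\mathrm dX)^q$, a closed form on the invertible matrices.

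**Lemma 1.** *One has*

$$C_n=\kappa_n\int_{\mathbb T^q}g^*\Omega,\qquad \kappa_n=-\frac{n!}{2\,q!\,(2\pi i)^{n+1}} .$$

*In particular, $\kappa_2=1/(960\pi^3i)$.*

*Proof.* The straight path from $H$ to $\hat H$ is gapped and $\Omega$ is closed, so we may replace $H$ by $\hat H$. Then $g=e^{i\theta\hat H}$ and

$$g^{-1}\mathrm dg=i\hat H\,\mathrm d\theta+\alpha,\qquad \alpha=i\sin\theta\,e^{-i\theta\hat H}\mathrm d\hat H .$$

Since $\mathrm d\hat H$ anticommutes with $\hat H$, we have $\alpha^2=-\sin^2\theta\,(\mathrm d\hat H)^2$. Only terms with exactly one $\mathrm d\theta$ survive, and cyclicity of the trace gives

$$g^*\Omega=iq(-1)^n\sin^{2n}\theta\;\mathrm d\theta\wedge\operatorname{Tr}[\hat H(\mathrm d\hat H)^{2n}].$$

Cyclicity also gives $\operatorname{Tr}(\mathrm dP)^{2n}=0$, so the last trace equals $-2\cdot4^n\operatorname{Tr}[P(\mathrm dP)^{2n}]$. The claim follows from Eq. (1) and $\int_0^{2\pi}\sin^{2n}\theta\,\mathrm d\theta=2\pi(2n)!/(4^nn!^2)$. ∎

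Write $g=\sum_{i=1}^mf_iE_i$, where $m=2N^2$ and the $E_i$ are the matrix units and $i$ times the matrix units. The real coordinates satisfy $|f_i|\le1$. By Cramer's rule,

$$f_i=p_i/p_0,\qquad p_0=|\det A_-|^2>0. \tag{3}$$

The $p_i$ are real trigonometric polynomials of degree at most $N$ in $\theta$ and $2NR$ in each $k_j$. Neither the range of the $f_i$ nor these degrees involve the gap.

### B. An exact lattice formula

Set $h=1/(3N)$. Given shifts $s_i\in[0,1)$, we call the numbers in $Y_i=h(\mathbb Z+s_i)$ the *walls* of coordinate $i$. At most $7N$ of them lie in $[-1,1]$. For $I\subset\{1,\dots,m\}$ write $f_I=(f_i)_{i\in I}$, in increasing order of $i$.

We call the shifts *regular* if, for every nonempty $I$, every $y\in\prod_{i\in I}Y_i$ is a regular value of $f_I$. For $|I|>q$ this means that $y$ is not attained.

For regular shifts, a *node* is a point $x\in\mathbb T^q$ at which $q$ coordinates lie on walls. Let $I$ be the set of these coordinates, and let $\sigma(x)=\pm1$ be the sign of the Jacobian of $f_I$ at $x$. Let $X_x$ be the matrix whose $i$-th coordinate is $f_i(x)$ for $i\in I$, and otherwise is the midpoint of the two walls enclosing $f_i(x)$. To the node we attach the hypercube

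$$\square_x=\Big\{X(t)=X_x+h\sum_{i\in I}t_iE_i\ :\ |t_i|\le\tfrac12\Big\},$$

oriented by the $t_i$. All its points lie within $h\sqrt m/2<1/4$ of the unitary $g(x)$ in operator norm, so they are invertible.

**Lemma 2.** *For regular shifts,*

$$C_n=\kappa_n\sum_{\text{nodes }x}\sigma(x)\int_{\square_x}\Omega . \tag{4}$$

*The number of nodes is at most $\mathcal N=2N(14N^3)^q(4NR)^d$.*

*Proof.* For $0<\eta<h/2$, choose smooth nondecreasing staircase functions $\phi_i:\mathbb R\to\mathbb R$ as follows. Each wall is a fixed point of $\phi_i$. At distance at least $\eta$ from the walls, $\phi_i$ equals the midpoint of the two enclosing walls. Then $|\phi_i(t)-t|\le h/2$, and the map

$$G=\sum_i\phi_i(f_i)E_i$$

satisfies $\|G-g\|<1/4$. The straight path from $g$ to $G$ is invertible, so $\int g^*\Omega=\int G^*\Omega$.

The form $G^*\Omega$ vanishes unless at least $q$ of the $f_i$ lie within $\eta$ of walls. Fix $I$ with $|I|=q$ and a vector of walls $y$. Since $y$ is a regular value and $\mathbb T^q$ is compact, for small $\eta$ the preimage under $f_I$ of the box $\prod_{i\in I}(y_i-\eta,y_i+\eta)$ is a finite disjoint union of neighborhoods of nodes. Each neighborhood is mapped diffeomorphically onto the box.

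No further coordinate lies on a wall at a node. After decreasing $\eta$, the functions $\phi_i(f_i)$ with $i\notin I$ are therefore constant on each neighborhood. There, $G$ is $f_I$ followed by a coordinatewise monotone map of the box onto $\square_x$. The neighborhood thus contributes $\sigma(x)\int_{\square_x}\Omega$. Only finitely many pairs $(I,y)$ occur, so one $\eta$ serves for all. Lemma 1 gives Eq. (4).

For given $(I,y)$, the nodes are simple common zeros of the $q$ Laurent polynomials $p_i-y_ip_0$. Their exponents lie in a box of volume $2N(4NR)^d$. Bernstein's theorem [21] bounds the number of isolated zeros by $q!$ times this volume. There are at most $\binom mq(7N)^q$ pairs $(I,y)$, which gives $\mathcal N$. ∎

### C. Algorithm for the second and higher Chern numbers

**Theorem 1.** *A deterministic algorithm computes $C_n$ exactly, for every gapped $H$, in $(dNR)^{O(d)}$ operations. If the amplitudes are Gaussian integers of $\tau$ bits, it uses integers of $\tau(dNR)^{O(d)}$ bits. In particular, $C_2$ is obtained in $(NR)^{O(1)}$ operations, independently of the gap.*

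Rational amplitudes reduce to integer ones by rescaling $H$.

*Proof.* The algorithm has four steps.

*Step 1: the polynomials.* Compute $\det A_-$ and the adjugate of $A_-$ by the Faddeev–LeVerrier recursion over Laurent polynomials. This gives the $p_i$ in $(dNR)^{O(d)}$ operations. Because $p_0>0$, the gradient of $f_i$ is a positive multiple of $w_i=p_0\nabla p_i-p_i\nabla p_0$.

*Step 2: the shifts.* We choose $s_1,\dots,s_m$ one at a time. Suppose regularity holds for all subsets of $\{1,\dots,i-1\}$. Consider the fibres $Z=f_I^{-1}(y)$, where $I$ is such a subset and $y$ is a vector of walls in $[-1,1]$. We include $Z=\mathbb T^q$ for $I=\emptyset$. The fibres are compact manifolds, and they are empty for $|I|>q$. At most $(q+1)(14N^3)^q$ of them need to be considered.

Regularity extends to $\{1,\dots,i\}$ exactly when $Y_i$ contains no critical value of any restriction $f_i|_Z$. The critical set of $f_i|_Z$ is defined by the equations $p_l=y_lp_0$ for $l\in I$, and by the vanishing of the Gram determinant of the $w_l$ for $l\in I\cup\{i\}$. These equations have degree $O(d^2NR)$ in $2q$ variables. By (B), the critical set has $(dNR)^{O(d)}$ components. By Sard's theorem, $f_i$ is constant on each.

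The total number of critical values is thus at most an explicit integer $K=(dNR)^{O(d)}$. Each excludes one value of $s_i$. One of the candidates $s_i=j/(K+1)$, $0\le j\le K$, is therefore regular. We test each candidate by deciding, with (A), whether one of its walls meets one of these critical sets. The total cost is $(dNR)^{O(d)}$, and the shifts have $O(d\log(dNR))$ bits.

*Step 3: the hypercubes.* For each $I$ with $|I|=q$, apply (A) to the following polynomials: the $q$ circle equations, $\det(w_i)_{i\in I}$, and $p_l-yp_0$ for all $l$ and all walls $y\in Y_l\cap[-1,1]$. Keep the sign vectors that lie on the torus and put all coordinates of $I$ on walls. Each is realized by a finite set of nodes, and (A) returns their number. The sign vector determines both $\sigma(x)$ and $\square_x$. We obtain all terms of Eq. (4) in $(dNR)^{O(d)}$ operations, without locating any node.

*Step 4: the weights.* The integral of $\Omega$ over $\square_x$ is the integral, over the unit cube of the $t_i$, of

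$$h^q\sum_{\nu}\operatorname{sgn}(\nu)\operatorname{Tr}\big[X(t)^{-1}E_{\nu_1}\cdots X(t)^{-1}E_{\nu_q}\big], \tag{5}$$

where $\nu$ runs over the orderings of $I$. The singular values of $X_x$ are at least $3/4$, and $\|X(t)-X_x\|\le1/4$. Hence $\|X(\xi t)^{-1}\|\le4$ for complex $|\xi|\le2$.

By Cauchy's estimate in $\xi$, replacing (5) by its Taylor polynomial of degree $L$ causes an error of at most $q!\,N(4h)^q2^{-L}$. Since $|\kappa_n|\,q!\,N(4h)^q\le n!$, the choice

$$L=\lceil\log_2(4\,n!\,\mathcal N)\rceil=O(d\log(dNR))$$

makes the total error in Eq. (4) at most $1/4$. Each Taylor polynomial follows from the Neumann series of $X(t)^{-1}$. It has at most $(L+1)^q$ terms, with Gaussian rational coefficients, and is integrated exactly. We evaluate $\kappa_n$ times the sum to accuracy $1/8$ and round. The result is $C_n$.

The amplitudes enter only in Steps 1–3, so the bound on the integers follows from (A). ∎

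We add three comments.

- No eigenvector is computed. There is no gauge to choose, and intersecting bands need no special treatment.
- No estimate of the gap is required. Whether $H$ is gapped can be decided at the same cost, by applying (A) to $\det H$.
- Exponentially decaying hoppings, $\|T_x\|\le e^{-a|x|}$, are also covered if a lower bound $\Delta$ on the gap is given. For fixed $a$ and $d$, truncation at $R=O(\log(1/\Delta))$ changes $H$ by less than $\Delta$ and preserves $C_n$. The cost is then polynomial in $N$ and $\log(1/\Delta)$.

### D. Amplification of the gap

Eq. (4) does not reach the $\mathbb Z_2$ invariants of the periodic table. We now show that a small gap can be removed from the problem altogether.

Fix any $d\ge1$. In this subsection, "polynomial" refers to fixed $d$. The Hamiltonian may have time-reversal, particle-hole or chiral symmetry,

$$H(k)=\pm U\,\overline{H(-k)}\,U^\dagger\quad\text{or}\quad H(k)=-UH(k)U^\dagger ,$$

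with constant matrices $U$ in their standard forms.

**Theorem 2.** *From a gapped $H$ one can compute, with a number of operations polynomial in $N$ and $R$, a Hamiltonian $H'$ such that:*

1. *$H'$ has $N$ bands, rational amplitudes, and range polynomial in $N$ and $R$;*
2. *its spectrum lies in $[-\frac54,-\frac34]\cup[\frac34,\frac54]$;*
3. *it is joined to $H$ by a continuous path of gapped $N$-band Hamiltonians with the same symmetries.*

*For integer amplitudes, the bit cost is polynomial in $N$, $R$ and $\tau$.*

The proof rests on a grid that is hypercubic in its combinatorics but bent in its geometry. We call a map of the torus *odd* if it commutes with $k\mapsto-k$.

**Lemma 3.** *Let $\mathcal P$ be a family of $s$ real trigonometric polynomials on $\mathbb T^d$, of degree at most $D$ in each angle. There are a regular rectangular grid, a matrix $M\in SL(d,\mathbb Z)$ and a continuous odd map $\varphi:\mathbb T^d\to\mathbb T^d$ such that:*

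1. *$\varphi$ is homotopic to $u\mapsto Mu$ through odd maps;*
2. *for every $p\in\mathcal P$, the function $p\circ\varphi$ has constant sign on each open cell.*

*The number of cells, the entries of $M$, and the cost of computing the images of the vertices are polynomial in $s$ and $D$.*

*Proof.* We use induction on $d$, the case $d=0$ being empty. Discard the constant polynomials and write $k=(k',t)$.

We first apply the shear $k_j\mapsto k_j+(2D+1)^jt$ for $j<d$, as in Nagata's proof of Noether normalization. Distinct monomials then have distinct frequencies in $t$. In each $p$, the highest frequency $r>0$ therefore has a coefficient of the form $a\,e^{ix'\cdot k'}$ with $a\neq0$. With $c=\cos t$, write

$$p=p_{\rm e}(k',c)+p_{\rm o}(k',c)\sin t,\qquad \tilde p=p(k',t)\,p(k',-t)=p_{\rm e}^2-(1-c^2)p_{\rm o}^2 .$$

As a polynomial in $c$, $\tilde p$ has the constant leading coefficient $4^r|a|^2$. After division by a constant,

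$$Q(k',c)=\prod_{p\in\mathcal P}\tilde p(k',c)\,\tilde p(-k',c)$$

is monic in $c$, of some degree $J$, and even in $k'$.

Let $\mathcal Q$ consist of $c\pm1$, of $Q$ and its $c$-derivatives, and of all $p_{\rm e},p_{\rm o},\tilde p$. The induction hypothesis, applied to $\operatorname{Elim}\mathcal Q$, gives a grid, a matrix $M'$ and a map $\varphi'$ on $\mathbb T^{d-1}$.

Take the virtual roots of $Q(k',\cdot)$, and replace each by the nearest point of $[-1,1]$. Their arccosines, sorted and completed by $0$ and $\pi$, are functions

$$0=t_0\le t_1(k')\le\dots\le t_J(k')\le t_{J+1}=\pi .$$

By (D) they are continuous, and they are even in $k'$. Put $t_{-l}=-t_l$. Let $\psi(k',u_d)$ be piecewise linear in $u_d$, with value $t_l(k')$ at the grid point $u_d=\pi l/(J+1)$. Define $\varphi$ as the map

$$(u',u_d)\mapsto\big(\varphi'(u'),\ \psi(\varphi'(u'),u_d)\big),$$

followed by the shear. It is continuous on the torus and odd. Deforming $\psi$ linearly to $u_d$, and then $\varphi'$ to $M'$, proves the first property.

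For the second, let $Z$ be the image under $\varphi'$ of an open cell. It is connected, and (C) applies over it. Each virtual root is continuous and takes its values on finitely many disjoint graphs, so it coincides with one of them. The constants $c=\pm1$ are among these graphs. Two consecutive $t_l$ therefore either differ throughout $Z$ or coincide throughout $Z$.

- If they differ, the open cell is mapped strictly between them, where $Q\ne0$. Thus no $p$ vanishes there, and its sign is constant by connectedness.
- If they coincide, the cell is mapped into one graph. The signs of $p_{\rm e}$, $p_{\rm o}$, $\tilde p$ and $\sin t$ are constant there, and they determine the sign of $p$.

Each of the $d$ stages increases the size and degree of the family polynomially. The coordinates of the image of a vertex are obtained successively as real roots. The virtual roots are selected from the signs of the derivatives of $Q$, by the recursion in (D). The cost is polynomial by (C). ∎

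*Proof of Theorem 2.* Let $\chi(k,\lambda)=\det(\lambda-H)$, and let $B(k,\lambda)$ be the adjugate of $\lambda-H$. The resolvent $B/\chi$ has simple poles. At an eigenvalue of multiplicity $\mu$, the eigenprojector is therefore

$$\Pi=\mu\,\partial_\lambda^{\mu-1}B\,/\,\partial_\lambda^\mu\chi .$$

Let $\mathcal Q$ consist of $\lambda$, of $\chi$ and its $\lambda$-derivatives, and of the polynomials $\mu\,\partial_\lambda^{\mu-1}b-y\,\partial_\lambda^\mu\chi$. Here $1\le\mu\le N$, $b$ is the real or imaginary part of an entry of $B$, and $y\in[-1,1]$ is a multiple of $1/(32N^2)$. Apply Lemma 3 to $\operatorname{Elim}\mathcal Q$.

By (C), over the image of an open cell, the distinct eigenvalues are continuous functions of constant sign and multiplicity. Each real coordinate of each eigenprojector stays in an interval of length $1/(32N^2)$. Since $\hat H$ is a signed sum of at most $N$ eigenprojectors, $\hat H\circ\varphi$ varies on the cell by at most $\sqrt2/32<1/20$ in norm. By continuity, the same holds on the closed cell.

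At each vertex, the signs of $\mathcal Q$ at the eigenvalues likewise give a rational Hermitian matrix within $1/20$ of $\hat H\circ\varphi$. Interpolate these matrices multilinearly and compose with $M^{-1}$. The result lies within $1/10$ of

$$H_*=\hat H\circ\varphi\circ M^{-1},$$

and its Lipschitz constant is polynomial. A Fejér mean of polynomial order therefore approximates it within $1/20$. Its Fourier coefficients are explicit finite sums, which we round to rationals with a further uniform error of $1/20$, preserving Hermiticity.

Finally, average over the symmetries, which generate a group of at most four isometries. Because $\varphi\circ M^{-1}$ is odd, $H_*$ is symmetric, and averaging does not increase the distance to it. We obtain a symmetric $H'$ with $\|H'-H_*\|\le1/5$. As $H_*^2=1$, the first two properties follow.

For the third, join $H'$ to $H_*$ by a straight path. Then deform $\varphi\circ M^{-1}$ to the identity through odd maps, which joins $H_*$ to $\hat H$. A straight path from $\hat H$ to $H$ completes the deformation. All three paths are gapped and symmetric. ∎

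**Corollary.** *In fixed dimension, the strong invariant of a gapped finite-range Hamiltonian in any of the ten symmetry classes can be computed in polynomial time, with a number of operations independent of the gap.*

*Proof.* The strong invariants are index pairings with the Dirac operator $\mathcal D$ built from the position operators, and they are constant along the path of Theorem 2. The integer ones equal half the signature of the spectral localizer in a ball of radius $\rho>2\Delta/\kappa$, for a tuning parameter $\kappa<\Delta^3/(12\|H\|\,\|[\mathcal D,H]\|)$ [10,11]. The $\mathbb Z_2$ ones are given, under bounds of the same form, by signs of Pfaffians [11].

For $H'$ we have $\Delta\ge3/4$ and $\|H'\|\le5/4$, while $\|[\mathcal D,H']\|$ is polynomially bounded. The localizer thus has polynomial size. Signatures and Pfaffians are computed in polynomial time by elimination. ∎

No band is added in Theorem 2, so unstable invariants such as the Hopf invariant are preserved as well.

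## IV. Performance and application of the algorithm

All comparisons in this section are analytical.

### A. Lattice Dirac model

Consider the 4D Dirac model [2,4] with a small velocity $0<v\le1/8$:

$$H=\sum_{a=0}^4b_a\Gamma^a,\qquad b_0=\sum_j\cos k_j-3,\qquad b_j=v\sin k_j .$$

If $\sum_j\sin^2k_j<1/16$, then $\sum_j\cos k_j$ is within $0.13$ of an even integer, so $|b_0|>0.8$. It follows that $\Delta\ge v/4$. On the hypersurface $b_0=0$ one has $|b|\le2v$, so $\Delta\le2v$.

Suppose that a mesh of axis-parallel hypercubes, uniform or adaptive, resolves the projector, in the sense that $P$ varies by at most $1/3$ on each cell. Consider the part of the hypersurface with $|k_2|,|k_3|,|k_4|\le1/4$ and $k_1$ near $\pi/2$. A displacement by $\pm4v$ in $k_1$ gives $|b_0|\ge2v$. It changes $b/|b|$ by at least $1/\sqrt2$, and hence $P$ by more than $1/3$.

Every cell meeting this part therefore has side less than $8v$. Projecting on $(k_2,k_3,k_4)$ shows that the mesh has at least $(16v)^{-3}$ cells.

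For $v=2^{-\tau}$, such a mesh has at least $2^{3\tau-12}$ cells. The algorithm of Theorem 1 uses a bounded number of operations on integers of $O(\tau)$ bits. The gain over any resolving mesh of this kind is exponential in the length of the input.

### B. 4D quantum Hall effect

With rational fluxes $p_1/q_1$ and $p_2/q_2$, the coupled-flux model of Ref. [4] has $R=1$ and $N=q_2\operatorname{lcm}(q_1,q_2)$ bands in the magnetic unit cell. It does not factorize into 2D models. Theorem 1 gives the exact $C_2$ in any of its gaps, however narrow, with a number of operations polynomial in $q_1$ and $q_2$.

### C. Optimality of the exponent

The exponential time hypothesis (ETH) asserts that 3-SAT cannot be solved in time subexponential in the number of variables. It implies that, for any computable function $F$, no algorithm decides in time $F(d)V^{o(d)}$ whether a graph with $V$ vertices contains a clique of size $d$ [22]. Adding a vertex adjacent to all others shows that $d$ may be taken even.

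**Theorem 3.** *Under ETH, no algorithm decides whether $C_n\neq0$ in time $F(d)N^{o(d)}$. This holds even for gapped Hamiltonians with only on-site and nearest-neighbor terms, and amplitudes of $O(\log N)$ bits.*

*Proof.* Take a graph with vertices $0,\dots,V-1$. Discrete Fourier interpolation gives a real trigonometric polynomial $\beta(k,k')$, of degree at most $V$ in each variable, with prescribed values at the points $(\pi a/V,\pi a'/V)$, $0\le a,a'<2V$. We prescribe $0$ if $a,a'$ are even and $a/2,a'/2$ are adjacent, and $1$ otherwise. Round its coefficients to $O(\log(dV))$ bits, changing $\beta$ by at most $1/(2d^2)$. With Dirac matrices of size $2^n$, define

$$H_0=\sum_{a=0}^db_a\Gamma^a,\qquad b_0=\sum_{i<j}\beta(k_i,k_j)-\tfrac12,\qquad b_j=\sin(Vk_j).$$

The common zeros of $b_1,\dots,b_d$ are the points $k_j=\pi a_j/V$. There, $b_0\le-1/4$ if the $a_j/2$ form an ordered clique, and $b_0\ge1/4$ otherwise. Hence $H_0$ is gapped.

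The preimages of $(-1,0,\dots,0)$ under $b/|b|$ are the ordered cliques. They all have the same Jacobian sign, since $\cos(Vk_j)=1$ at each. Up to sign, the Chern number of a Dirac model is the degree of $b/|b|$ [2,19]. Thus $|C_n(H_0)|$ equals $d!$ times the number of cliques of size $d$.

We now shorten the hoppings by a linearization in the manner of Ref. [23]. The Hamiltonian $H_0$ has $O(d^2V^2)$ Fourier components $T_xe^{ik\cdot x}$, each with $|x|_1\le2V$. For each, choose a shortest lattice path from $0$ to $x$. Form a block matrix with $|x|_1+1$ identity blocks on the diagonal, and with the blocks $-e^{\pm ik_j}$ of the successive steps just below the diagonal. The lower left block of its inverse is $e^{ik\cdot x}$.

Let $\Lambda(k)$ be the direct sum of these matrices. Let the block column $u$ contain $T_x/2$ in the first position of each summand, and let $w$ contain the identity in the last position. Then $w^\dagger\Lambda^{-1}u=H_0/2$. The Hamiltonian

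$$H=\begin{pmatrix}0&W^\dagger\\ W&\Xi\end{pmatrix},\qquad W=\begin{pmatrix}u\\ w\end{pmatrix},\qquad \Xi=\begin{pmatrix}0&-\Lambda\\-\Lambda^\dagger&0\end{pmatrix}$$

has only on-site and nearest-neighbor terms, and $N=O(2^nd^2V^3)$ bands. Its Schur complement is $-W^\dagger\Xi^{-1}W=H_0$, so

$$H=S^\dagger(H_0\oplus\Xi)S,\qquad S=\begin{pmatrix}1&0\\ \Xi^{-1}W&1\end{pmatrix}.$$

Scale to zero first the off-diagonal block of $S$, and then the subdiagonal of $\Lambda$. This is a gapped path from $H$ to the direct sum of $H_0$ and a constant matrix. Hence $C_n(H)=C_n(H_0)$.

An algorithm running in time $F(d)N^{o(d)}$ would therefore detect cliques of size $d$ in time $F'(d)V^{o(d)}$, contradicting ETH. ∎

## V. Conclusions and outlook

We have shown that the second Chern number of a tight-binding insulator can be computed exactly, with a number of operations that is polynomial in the size of the model and independent of its gap. In dimension $d$ the cost is $(dNR)^{O(d)}$, and under ETH the exponent cannot be sublinear in $d$. In fixed dimension, the gap can be amplified to order one in polynomial time, which extends the polynomial bound to all ten symmetry classes.

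These are worst-case guarantees, and the polynomials have high degree. In four dimensions our bound on the number of nodes is $O(N^{20}R^4)$, and the exponent in Theorem 2 grows rapidly with $d$. We have not implemented the algorithms. For models with a moderate gap we expect the mesh methods of Refs. [4,8] to remain much faster.

A natural next step is to lower the exponents, for instance by using a lattice in the smallest matrix space that contains $g$. It would also be interesting to make the bent grid compatible with point-group symmetries, so that Theorem 2 covers crystalline insulators.

## References

1. S.-C. Zhang and J. Hu, Science **294**, 823 (2001).
2. X.-L. Qi, T. L. Hughes and S.-C. Zhang, Phys. Rev. B **78**, 195424 (2008).
3. M. Lohse *et al.*, Nature **553**, 55 (2018); O. Zilberberg *et al.*, Nature **553**, 59 (2018).
4. M. Mochol-Grzelak, A. Dauphin, A. Celi and M. Lewenstein, Quantum Sci. Technol. **4**, 014009 (2018), arXiv:1803.07003.
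5. T. Fukui, Y. Hatsugai and H. Suzuki, J. Phys. Soc. Jpn. **74**, 1674 (2005).
6. M. Lüscher, Commun. Math. Phys. **85**, 39 (1982); A. Phillips and D. Stone, Commun. Math. Phys. **103**, 599 (1986).
7. *Getting topological invariants from snapshots*, arXiv:2311.11618.
8. X. Liu, X.-X. Yi, Z.-R. Liu, R. Chen and B. Zhou, arXiv:2603.26505.
9. N. Heinsdorf and K. Shiozaki, arXiv:2606.26096.
10. T. A. Loring and H. Schulz-Baldes, New York J. Math. **23**, 1111 (2017); J. Noncommut. Geom. **14**, 1 (2020).
11. N. Doll and H. Schulz-Baldes, Adv. Math. **392**, 108038 (2021), arXiv:2101.09226.
12. G. E. Volovik, *The Universe in a Helium Droplet* (Oxford University Press, 2003).
13. H. Federer and W. H. Fleming, Ann. Math. **72**, 458 (1960).
14. S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006).
15. S. Basu, R. Pollack and M.-F. Roy, Comput. Complexity **14**, 53 (2005).
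16. L. González-Vega, H. Lombardi and L. Mahé, J. Pure Appl. Algebra **124**, 147 (1998), arXiv:1712.01952.
17. Y. Yomdin, Israel J. Math. **57**, 301 (1987); M. Gromov, Astérisque **145–146**, 225 (1987).
18. J. Kaye, S. Beck, A. Barnett, L. Van Muñoz and O. Parcollet, SciPost Phys. **15**, 062 (2023).
19. E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016).
20. J. Milnor, Proc. Amer. Math. Soc. **15**, 275 (1964).
21. D. N. Bernstein, Funct. Anal. Appl. **9**, 183 (1975).
22. J. Chen, X. Huang, I. A. Kanj and G. Xia, J. Comput. Syst. Sci. **72**, 1346 (2006).
23. M. F. Atiyah and R. Bott, Acta Math. **112**, 229 (1964).
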